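\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\nr}{\mathrm{nr}}
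\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\mug}{{\boldsymbol\mu}}

\title[Property (B) for supercuspidal eigenforms]{A short proof of the Bogomolov property for $p$-supercuspidal eigenforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Weil height, Bogomolov property, supercuspidal eigenforms, ramification groups}
\subjclass[2020]{11G50, 11F80, 11S15}

\begin{document}

\begin{abstract}
Conti, Piras and Terracini established the Bogomolov property for the field cut out by the adelic Galois representation of a rational eigenform that is supercuspidal at an odd prime $p$, with extra hypotheses when the $p$-adic representation is locally induced. We give a short proof, which uses neither Sen's theorem on $p$-adic Lie extensions nor any classification of local $p$-adic representations. It works for every $p$ and does not need the extra hypotheses.
\end{abstract}

\maketitle

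\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

By Kronecker's theorem, the absolute logarithmic Weil height $h$ vanishes on $\Qbar^\times$ exactly at the roots of unity. In the terminology of Bombieri and Zannier \cite{BZ}, a field $\LL\subseteq\Qbar$ has the \emph{Bogomolov property}, or property (B), when $h$ is bounded away from zero on the remaining elements of $\LL^\times$. Abelian extensions of number fields have this property \cite{AD,AZ}. So does the torsion field of an elliptic curve over $\QQ$, by a theorem of Habegger \cite{Hab}.

The same question arises for the field $\QQ(\rho_f)$ cut out by the adelic Galois representation of a cuspidal eigenform $f$. If $f$ has complex multiplication (CM), this field and its finite extensions are abelian over number fields, and \cite{AZ} applies. Amoroso and Terracini \cite{AT}, and then Piras \cite{Pir}, treated certain non-CM forms with a vanishing Hecke eigenvalue at a good prime. Building on \cite{CT}, Conti, Piras and Terracini \cite{CPT} showed that a supercuspidal prime can be used instead. The purpose of this note is to give a simpler proof of their theorem, in the following form.

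\begin{maintheorem}\label{thm:main}
Let $f\in S_k(\Gamma_0(N))$, with $k\ge2$, be a non-CM eigenform with rational Hecke eigenvalues. Suppose that its local component $\pi_{f,p}$ is supercuspidal at some prime $p$. Then every finite extension of the field cut out by
\[\rho_f:G_\QQ\longrightarrow\GL_2(\widehat\ZZ)\]
has property \textup{(B)}.
\end{maintheorem}

This contains \cite[Theorems A and 7.1]{CPT}. There $p$ is odd, and if the $p$-adic representation is induced locally at $p$, it is also assumed that $p\ge5$ and that the residual image contains $\SL_2(\FF_p)$.

The proof in \cite{CPT} starts from Sen's theorem \cite{Sen} over a finitely ramified base, and develops from it criteria for property (B) in towers and composita. These criteria require a finite residue degree at $p$, a central element in inertia, and a normal closure condition on each layer of the tower. They are checked by distinguishing two types of local image, one of which is handled through the Fontaine--Mazur classification of filtered modules. The bottom of the tower is covered by a theorem of Amoroso, David and Zannier \cite{ADZ}, as extended in \cite{Pir}. We avoid all of these results by means of three observations.

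\begin{enumerate}
\item For a given algebraic number, one inertia element close to the identity is enough; there is no need to control a whole layer of a Lie filtration. Such an element comes from a short induction using local class field theory (Proposition \ref{prop:local}), with no condition on the residue degree.
\item The part of the Galois group that is trivial outside $p$ is normal and contains an open subgroup of inertia. This makes it open in $\GL_2(\ZZ_p)$, whatever the local image is (Lemma \ref{lem:open}). In particular it contains the central element we need.
\item We give the scalars and $\SL_2$ separate congruence levels, and look for an inertia element of a fixed order $p^b$, rather than $p$, modulo these levels. Then \emph{any} such element moves a conjugate of the given number (Lemma \ref{lem:group}), so no hypothesis on the residual image is needed.
\end{enumerate}

The other ideas are taken from earlier work. Using either a Frobenius or an inertia element goes back to Amoroso and Dvornicich \cite{AD}. Congruences are strengthened by taking $p$-th powers as in \cite[\S2]{ADZ}. The use of centralizers, and of a central element to remove roots of unity, is due to Habegger \cite{Hab}; see also \cite{AT} and \cite[\S3]{CPT}. The role of supercuspidality (Proposition \ref{prop:outside}) was found in \cite{CPT}. Applying class field theory to $p$-th powers in the abelian layers of a tower is the first step of Sen's own proof \cite{Sen}; our point is that this step already suffices. Jha and Thangadurai \cite{JT} also bound heights, in other fields, by means of inertia elements with a large break and few conjugates, which they obtain from Sen's theorem.

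\subsection*{Overview of the structure}
Section \ref{sec:prelim} proves two lemmas on heights, and Section \ref{sec:local} proves the local inequality. Sections \ref{sec:outside} and \ref{sec:padic} concern $\rho_f$ outside $p$ and at $p$. They quote three classical theorems, of Carayol, Ribet and Faltings; everything else we quote is textbook material. Theorem \ref{thm:main} is proved in Section \ref{sec:B}.

\subsection*{Notation}
We fix a prime $p$ and regard $\Qbar$ as a subfield of $\Qbar_p$, with valuation $v$ normalized by $v(p)=1$. This determines inertia and decomposition groups $I_p\subset G_p\subset G_\QQ$. The letters $\KK,\FF,\LL,\MM$ stand for subfields of $\Qbar$, and $E,F,L$ for finite extensions of $\QQ_p$. Such a field $E$ has absolute ramification index $e_E$, maximal unramified extension $E^\nr$, absolute Galois group $G_E$ and inertia group $I_E$. We write $\mug$ for the roots of unity, $\mug_{p^\infty}$ for those of $p$-power order, and $\varepsilon_p$ for the $p$-adic cyclotomic character.

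\section{Preliminaries}\label{sec:prelim}

The height is Galois invariant and satisfies $h(x^n)=|n|h(x)$, $h(xy)\le h(x)+h(y)$ and $h(x-y)\le h(x)+h(y)+\log2$. If $\MM/\QQ$ is finite Galois and $\xi\in\MM^\times$, keeping only the places above $p$ in the definition of $h(1/\xi)$ gives
\begin{equation}\label{eq:liouville}
h(\xi)\ \ge\ \frac{\log p}{[\MM:\QQ]}\sum_{\nu\in\Gal(\MM/\QQ)}\max\{0,v(\nu\xi)\}.
\end{equation}
Let $0<\delta\le1$ and $t\ge\delta$. For integers $x,y$ of $\Qbar_p$, the binomial formula gives
\begin{equation}\label{eq:binomial}
v(x-y)\ge t\quad\Longrightarrow\quad v(x^p-y^p)\ge\min\{pt,t+1\}\ge t+\delta.
\end{equation}

\begin{lemma}\label{lem:height}
Let $B,q\ge1$ be integers and $0<\delta\le1$. There is a constant $c=c(p,B,q,\delta)>0$ with the following property. Let $\MM/\QQ$ be finite Galois, and let $\sigma\in\Gal(\MM/\QQ)$ have at most $B$ conjugates and satisfy
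\[v(\sigma x-x^q)\ge\delta\qquad\text{for all $x\in\MM$ with $v(x)\ge0$.}\]
Then $h(\beta)\ge c$ for every $\beta\in\MM^\times$ such that $\sigma(\beta)/\beta^q\notin\mug_{p^\infty}$.
\end{lemma}

\begin{proof}
The centralizer of $\sigma$ has at least $[\MM:\QQ]/B$ elements. Replacing $\beta$ by $1/\beta$ if necessary, we may assume that $v(\nu\beta)\ge0$ for at least half of its elements $\nu$. Put $Q=p^{\lceil4B/\delta\rceil}$ and $\xi=\sigma(\beta)^Q-\beta^{qQ}\ne0$. For each such $\nu$, repeated use of \eqref{eq:binomial} gives
\[v(\nu\xi)=v\bigl(\sigma(\nu\beta)^Q-(\nu\beta)^{qQ}\bigr)\ge4B.\]
By \eqref{eq:liouville} we get $2\log p\le h(\xi)\le(q+1)Q\,h(\beta)+\log2$. So we can take $c=\log p/((q+1)Q)$.
\end{proof}

\begin{lemma}\label{lem:central}
Let $\LL/\QQ$ be Galois. Suppose that a central element $\tau$ of $\Gal(\LL/\QQ)$ acts on $\mug_{p^\infty}\cap\LL$ by $\zeta\mapsto\zeta^g$, for an integer $g>1$. Let $\alpha\in\LL^\times\setminus\mug$ and $\beta=\tau(\alpha)/\alpha^g$. Then $0<h(\beta)\le(g+1)h(\alpha)$, and no quotient of two distinct conjugates of $\beta$ lies in $\mug_{p^\infty}$.
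\end{lemma}

\begin{proof}
The map $T(x)=\tau(x)/x^g$ is a Galois equivariant endomorphism of $\LL^\times$, and $(g-1)h(x)\le h(T(x))\le(g+1)h(x)$. This gives the first claim. A quotient of two conjugates of $\beta$ has the form $T(\eta)$. If it lies in $\mug_{p^\infty}$, then $h(\eta)=0$, so $\eta\in\mug$. As $T$ kills the $p$-primary part of $\eta$, the order of $T(\eta)$ is prime to $p$. Hence $T(\eta)=1$.
\end{proof}

\section{An application of local class field theory}\label{sec:local}

Let $L/E$ be a finite Galois extension with group $P$. For real $t\ge0$, let $P[t]$ and $P(t)=P[\psi_{L/E}(t)]$ be its lower and upper ramification groups \cite[Chapter IV]{Ser}. Thus $\sigma\in P[t]$ means that $v(\sigma x-x)\ge(t+1)/e_L$ for all integers $x$ of $L$, and
\[\psi_{L/E}(t)=\int_0^t[P(0):P(u)]\,du\ \ge\ t.\]
The lower numbering passes to subgroups and the upper numbering to quotients. If $F/E$ is a Galois subextension, then $\psi_{L/E}=\psi_{L/F}\circ\psi_{F/E}$. If $P$ is abelian and $t>0$, the reciprocity map $E^\times\to P$ sends $\{x:v(x-1)\ge t/e_E\}$ onto $P(t)$ \cite[Chapter XV, \S2]{Ser}.

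For $0<\delta\le1$, we call $L/E$ \emph{$\delta$-ramified} if $P(\delta e_E)\ne1$. The key point is that this condition moves up a tower with no loss in $\delta$.

\begin{lemma}\label{lem:step}
Let $E\subseteq F\subseteq L$ with $L/E$ abelian, and suppose that every element of order $p$ in $P=\Gal(L/E)$ is trivial on $F$. If $F/E$ is $\delta$-ramified, then so is $L/F$.
\end{lemma}

\begin{proof}
Let $t\ge\delta e_E$ be the largest number with $\Gal(F/E)(t)\ne1$, and put $t'=t+\delta e_E$. Choose $\sigma\in P(t)$ nontrivial on $F$. Then $\sigma^p\ne1$ by hypothesis, and $\sigma^p\in P(t')$ by reciprocity and \eqref{eq:binomial}. Since $t'>t$, the group $P(t')$ lies in $\Gal(L/F)$. Therefore
\[1\ne P(t')=\Gal(L/F)[\psi_{L/E}(t')]=\Gal(L/F)(\psi_{F/E}(t')).\]
Beyond $t$ the function $\psi_{F/E}$ has slope $e_F/e_E$, so $\psi_{F/E}(t')\ge\delta e_F$.
\end{proof}

\begin{definition}
For a finite $p$-group $P$, put $\Omega_j=\Omega_j(P)=\{\sigma\in P:\sigma^{p^j}=1\}$. We say that $P$ has property \textup{(AB)} if, for every $j\ge0$, the set $\Omega_j$ is a subgroup and $\Omega_{j+2}/\Omega_j$ is abelian.
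\end{definition}

This property clearly passes to subgroups.

\begin{proposition}\label{prop:local}
Let $L/E$ be a finite Galois extension whose group $P$ is a $p$-group with property \textup{(AB)}. Suppose that its inertia subgroup has exponent at least $p^b$, where $b\ge1$. Then there is $\sigma\in I_E$ whose image in $P$ has order $p^b$ and such that
\[v(\sigma x-x)\ge\frac1{e_E\,|\Omega_b|}\qquad\text{for all integers $x$ of $L^\nr$.}\]
\end{proposition}

\begin{proof}
Let $L_j\subseteq L$ be the fixed field of $\Omega_j$, let $p^r$ be the exponent of the inertia subgroup, and put $\delta=1/e_E$. Then $L_r/E$ is unramified and $L_{r-1}/L_r$ is ramified. The latter is a $p$-extension, so its inertia group is $\Gal(L_{r-1}/L_r)(1)$. It is therefore $\delta$-ramified. By (AB), Lemma \ref{lem:step} applies to $L_j\subseteq L_{j-1}\subseteq L_{j-2}$ for every $j\ge2$. By induction, $L_{b-1}/L_b$ is $\delta$-ramified.

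Put $t=\delta e_{L_b}$. We have shown that some $\sigma\in\Gal(L/L_b)(t)\subseteq\Gal(L/L_b)[t]$ is nontrivial on $L_{b-1}$. It has order $p^b$, and $v(\sigma x-x)\ge t/e_L\ge\delta/|\Omega_b|$ for all integers $x$ of $L$. Lift $\sigma$ to $I_E$. The inequality extends to $L^\nr$, whose ring of integers is generated over that of $L$ by roots of unity of order prime to $p$, all fixed by $\sigma$.
\end{proof}

\section{Supercuspidal forms: the representation outside $p$}\label{sec:outside}

From now on $f$ and $p$ are as in Theorem \ref{thm:main}. Write $\rho_f=\prod_\ell\rho_\ell$, with $\rho_\ell:G_\QQ\to\GL_2(\ZZ_\ell)$, and put $\rho^{(p)}=\prod_{\ell\ne p}\rho_\ell$. We use supercuspidality only through the following case of Carayol's theorem \cite[Th\'eor\`eme (A) and \S0.9]{Car}. There is an irreducible representation $r$ of the Weil group $W_{\QQ_p}$ over $\Qbar$, trivial on an open subgroup of $I_p$, such that $\rho_\ell|_{W_{\QQ_p}}\simeq r$ over $\Qbar_\ell$ for every $\ell\ne p$.

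\begin{proposition}[{cf.\ \cite[Proposition 5.2]{CPT}}]\label{prop:outside}
There is a finite extension $E/\QQ_p$ such that $\rho^{(p)}$ is trivial on $I_E$ and takes scalar values on $G_E$.
\end{proposition}

\begin{proof}
Let $\Phi\in W_{\QQ_p}$ be a Frobenius element. Some positive power of $r(\Phi)$ centralizes the finite group $r(I_p)$, hence the whole image of $r$, and so it is scalar by Schur's lemma. Thus $r$ has finite projective image. For $E$ large enough, $r$ is then scalar on $W_E$ and trivial on $I_E$. The claim follows because $W_E$ is dense in $G_E$.
\end{proof}

Fix a finite Galois extension $\KK/\QQ$ containing the $2p$-th roots of unity, and enlarge $E$ so that $\KK\subset E$. Put
\[\FF=\KK\cdot\QQ(\rho^{(p)}),\qquad\LL=\KK\cdot\QQ(\rho_f),\qquad\GG=\Gal(\LL/\QQ),\qquad\HH=\Gal(\LL/\FF).\]
Every finite extension of $\QQ(\rho_f)$ lies in such a field $\LL$, so it suffices to prove (B) for $\LL$.

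The group $\HH$ is normal in $\GG$, and $\rho_p$ is injective on it. \emph{We identify $\HH$ with a closed subgroup of $\GL_2(\ZZ_p)$ through $\rho_p$.} Conjugation by $\nu\in\GG$ then becomes conjugation by $\rho_p(\nu)$. The group $I_E$ is trivial on $\FF$, so each $\sigma\in I_E$ acts on $\LL$ as the element $\rho_p(\sigma)$ of $\HH$.

\section{Supercuspidal forms: the representation at $p$}\label{sec:padic}

We use two facts about $\rho_p$. It is absolutely irreducible, with determinant $\varepsilon_p^{k-1}$ \cite[\S2]{Rib}. Its restriction to $G_p$ is Hodge--Tate, with the distinct weights $0$ and $k-1$ \cite{Fal}. We let $\GG$ act on matrices by conjugation through $\rho_p$.

\begin{lemma}\label{lem:open}
\leavevmode
\begin{enumerate}
\item[(i)] The $\GG$-module $\fsl_2(\QQ_p)$ is absolutely irreducible.
\item[(ii)] No open subgroup of $I_p$ is mapped by $\rho_p$ into $\SL_2(\ZZ_p)$ or into the scalars.
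\item[(iii)] The group $\HH$ is open in $\GL_2(\ZZ_p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The module $\fsl_2(\Qbar_p)$ is self-dual of dimension $3$. If it were reducible, it would contain a matrix $X\ne0$ on which $\GG$ acts by a character $\chi$. By Schur's lemma $X$ gives an isomorphism $\rho_p\simeq\rho_p\otimes\chi$, and $\chi\ne1$ because $X$ is not scalar. Then $\chi$ is quadratic and $f$ has CM, a contradiction.

(ii) In the first case $\varepsilon_p(I_p)$ would be finite. In the second case the two Hodge--Tate weights would be equal, since they can be computed on any open subgroup of $I_p$.

(iii) The Lie algebra of $\HH$ is a $\GG$-submodule of $\mathfrak{gl}_2(\QQ_p)=\QQ_p\oplus\fsl_2(\QQ_p)$. Since $\HH\supseteq\rho_p(I_E)$, it lies in neither summand, by (ii). By (i), it is all of $\mathfrak{gl}_2(\QQ_p)$.
\end{proof}

Put $\Lambda=\fsl_2(\ZZ_p)$. Let $R\subseteq\ZZ_p\times\End_{\ZZ_p}(\Lambda)$ be the $\ZZ_p$-span of the operators by which $\GG$ acts on $\ZZ_p\oplus\Lambda$, the action on $\ZZ_p$ being trivial. The modules $\QQ_p$ and $\fsl_2(\QQ_p)$ are absolutely irreducible and not isomorphic, so $R$ has finite index by the Jacobson density theorem. Fix $b\ge2$ such that
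\begin{equation}\label{eq:density}
p^{b-1}\bigl(\ZZ_p\times\End_{\ZZ_p}(\Lambda)\bigr)\subseteq R.
\end{equation}

For $n\ge2$, let $Z_n$ be the group of scalar matrices $1+p^n\ZZ_p$, and let $S_n$ be the kernel of $\SL_2(\ZZ_p)\to\SL_2(\ZZ/p^n\ZZ)$. For $2\le i\le n\le2i$, the map $s\mapsto s-1$ gives isomorphisms compatible with conjugation
\begin{equation}\label{eq:linear}
Z_i/Z_n\simeq p^i\ZZ_p/p^n\ZZ_p,\qquad S_i/S_n\simeq p^i\Lambda/p^n\Lambda.
\end{equation}
The groups $\Gamma_{m,n}=Z_mS_n\simeq Z_m\times S_n$ are open and normal in $\GL_2(\ZZ_p)$. By Lemma \ref{lem:open}(iii), we can fix $a\ge b$ such that $\Gamma=\Gamma_{a,a}$ is contained in $\HH$.

\begin{lemma}\label{lem:group}
Let $m,n\ge a$ and $P=\Gamma/\Gamma_{m,n}$.
\begin{enumerate}
\item[(i)] The group $P$ has property \textup{(AB)}, and $|\Omega_b|\le p^{4b}$.
\item[(ii)] Let $\sigma\in P$ have order $p^b$, and let $C$ be the subgroup generated by its $\GG$-conjugates. Then either $m>a$ and $C\supseteq Z_{m-1}/Z_m$, or $n>a$ and $C\supseteq S_{n-1}/S_n$.
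\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $i\ge2$ and $X\in\mathrm M_2(\ZZ_p)$ we have $(1+p^iX)^p\equiv1+p^{i+1}X\pmod{p^{i+2}}$. Hence
\begin{equation}\label{eq:omega}
\Omega_j=\Gamma_{m_j,n_j}/\Gamma_{m,n},\qquad m_j=\max\{m-j,a\},\quad n_j=\max\{n-j,a\}.
\end{equation}
Since $n_j\le n_{j+2}+2\le2n_{j+2}$, the group $\Omega_{j+2}/\Omega_j$ is abelian by \eqref{eq:linear}. Since $b\le a$, we also have $m\le2m_b$ and $n\le2n_b$, so \eqref{eq:linear} gives an isomorphism of $\GG$-modules
\[\Omega_b\simeq p^{m_b}\ZZ_p/p^m\ZZ_p\ \oplus\ p^{n_b}\Lambda/p^n\Lambda.\]
In particular $|\Omega_b|\le p^{4b}$.

(ii) Under this isomorphism $C=R\sigma$, and one of the two components of $\sigma$ has order $p^b$. Suppose it is the second. Then $n-b\ge a$, and this component is the class of $p^{n-b}X$ with $X\in\Lambda\setminus p\Lambda$. As $\End_{\ZZ_p}(\Lambda)X=\Lambda$, it follows from \eqref{eq:density} that $R\sigma$ contains $p^{n-1}\Lambda/p^n\Lambda$, which is $S_{n-1}/S_n$. For the first component, argue in the same way with $\ZZ_p$ in place of $\Lambda$.
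\end{proof}

\section{Supercuspidal forms: the adelic height bound}\label{sec:B}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first fix some data depending only on $f$, $p$ and $\KK$. Enlarge $E$ so that $\rho_p(G_E)\subseteq\Gamma$. For $m,n\ge a$, let $L_{m,n}/E$ be the finite Galois extension cut out by $G_E\to\Gamma/\Gamma_{m,n}$. The inertia group of $L_{m,n}$ acts on $\LL$ through $\Gamma_{m,n}\subseteq\HH$, so
\begin{equation}\label{eq:unramified}
\LL^{\Gamma_{m,n}}\subseteq L_{m,n}^\nr.
\end{equation}
By Lemma \ref{lem:open}(ii), the projections of $\rho_p(I_E)$ to $Z_a$ and to $S_a$ are both nontrivial. Fix $d\ge a+b$ so large that the first is not contained in $Z_{d-b}$ and the second is not contained in $S_{d-b}$.

The scalar $\tau=(1+p^a)^{k-1}\in Z_a\subseteq\HH$ is central in $\GG$. Put $g=(1+p^a)^2$. A lift $\tilde\tau\in G_\KK$ of $\tau$ satisfies $\varepsilon_p(\tilde\tau)^{k-1}=\det\tau=g^{k-1}$. Both $\varepsilon_p(\tilde\tau)$ and $g$ lie in the torsion-free group $1+2p\ZZ_p$, so they are equal. Thus Lemma \ref{lem:central} applies to $\tau$.

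Now let $\alpha\in\LL^\times\setminus\mug$ and $\beta=\tau(\alpha)/\alpha^g$. Let $\MM\subset\LL$ be the Galois closure of $\QQ(\beta)$ over $\QQ$. Let $m\ge a$ and $n\ge a$ be the least integers such that $Z_m$ and $S_n$ act trivially on $\MM$. There are two cases.

\smallskip
\emph{Case 1: $\max\{m,n\}\ge d$.} Put $P=\Gamma/\Gamma_{m,n}$. By \eqref{eq:omega} and the choice of $d$, the image of $I_E$ in $P$ is not contained in $\Omega_b(P)$. By Lemma \ref{lem:group}(i), Proposition \ref{prop:local} applies to $L_{m,n}/E$, whose Galois group is a subgroup of $P$. In view of \eqref{eq:unramified}, it gives $\sigma\in I_E$, of order $p^b$ in $P$, such that
\[v(\sigma x-x)\ge\frac1{e_E\,p^{4b}}\qquad\text{for all $x\in\MM$ with $v(x)\ge0$.}\]
The conjugates of $\sigma|_\MM$ in $\Gal(\MM/\QQ)$ lie in the image of $\Omega_b(P)$, so there are at most $p^{4b}$ of them.

If $\sigma$ were trivial on $\MM$, all its $\GG$-conjugates would be too, and Lemma \ref{lem:group}(ii) would contradict the minimality of $m$ or of $n$. So $\sigma$ moves some conjugate $\beta'$ of $\beta$, and $\sigma(\beta')/\beta'\notin\mug_{p^\infty}$ by Lemma \ref{lem:central}. Lemma \ref{lem:height}, with $q=1$, gives $h(\beta)=h(\beta')\ge c_1$ for a constant $c_1>0$ independent of $\alpha$.

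\smallskip
\emph{Case 2: $\max\{m,n\}<d$.} Here $\Gamma_{d,d}$ acts trivially on $\MM$, so $\MM\subset L^\nr$ for the field $L=L_{d,d}$, which does not depend on $\alpha$. Let $q$ be the order of its residue field and $\phi\in G_L$ an arithmetic Frobenius element. Then
\[v(\phi x-x^q)\ge\frac1{e_L}\qquad\text{for all $x\in\MM$ with $v(x)\ge0$.}\]
Let $\nu\in G_\QQ$. The commutator $[\nu,\phi]$ is trivial on $\FF$, because $\phi$ is trivial on $\KK$ and $\rho^{(p)}(\phi)$ is scalar. It therefore acts on $\LL$ as the element $\rho_p([\nu,\phi])$ of $\HH$, which lies in the normal subgroup $\Gamma_{d,d}$ since $\rho_p(\phi)$ does. Hence $\phi|_\MM$ is central in $\Gal(\MM/\QQ)$. Moreover $\phi(\beta)/\beta^q\notin\mug$, because $h(\phi\beta)=h(\beta)<q\,h(\beta)$. Lemma \ref{lem:height}, with $B=1$, gives $h(\beta)\ge c_2$ for a constant $c_2>0$ independent of $\alpha$.

\smallskip
In both cases $h(\alpha)\ge\min\{c_1,c_2\}/(g+1)$ by Lemma \ref{lem:central}. So $\LL$ has property (B).
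\end{proof}

\end{document}
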